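\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Which charged objects obey Zel'dovich's large number bound?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zel'dovich's form of the Large Number Hypothesis, $\Lambda \simeq G^2m^6/\hbar^4$, fits the observed cosmological constant for $m=m_{\rm e}/\alpha_{\rm e}$. One argument for this choice is a bound on charged objects, $Q^2/Mc^2 \lesssim (l_{\rm Pl}^2l_{\rm dS})^{1/3}$, which rests on a conjectured uncertainty relation and has no fixed coefficient. Here we obtain a bound of this form from the Einstein--Maxwell equations and the Gibbons--Hawking temperature. We prove, for every $\Lambda\ge0$, that a static spherical body with non-negative pressures, whose charge density has one sign and nowhere exceeds $\sqrt G$ times its mass density, has moment of inertia $I\ge\sqrt G\,Q^3/c^4$. Equality holds only for the extremal Reissner--Nordstr\"om black hole. If such a body has $Q^2\le GM^2$, and its first rotational level is no lower than the thermal energy of the cosmological horizon, it follows that $Q^2/Mc^2\le(2\pi l_{\rm Pl}^2l_{\rm dS})^{1/3}$, up to relative corrections of order $GM/c^2l_{\rm dS}$. The constant $2\pi$ is optimal, and is attained by a lukewarm black hole of mass $8.7\times10^{15}\,$g. For arbitrary charge-to-mass ratio we show that the bound acquires a factor of order $(1+Q^2/GM^2)^{1/3}$, and that this factor cannot be removed. The argument therefore determines both the coefficient and the domain of the bound, but it does not explain the mass of the electron.

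\textbf{Keywords}: Large Number Hypothesis, Dark Energy, Moment of Inertia, Charged Bodies, Lukewarm Black Holes, Holography
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction -- from large numbers to a bound on charge and mass}\label{s1}

Dirac proposed in 1937 that the very large pure numbers of atomic physics and cosmology agree for a physical reason \cite{Dirac}. Three decades later, Zel'dovich turned this Large Number Hypothesis (LNH) into a formula for the cosmological constant \cite{Zeldovich},
\begin{equation}\label{Zel}
\Lambda\simeq\frac{G^2m^6}{\hbar^4}\,,
\end{equation}
taking $m$ to be the proton mass. The value $\Lambda=1.114\times10^{-56}\,{\rm cm}^{-2}$, which we adopt from \cite{Lake}, is reproduced to within $25\%$ by $m=m_{\rm e}/\alpha_{\rm e}$, where $\alpha_{\rm e}=e^2/\hbar c$. With this choice, Eq.~(\ref{Zel}) reads
\begin{equation}\label{re}
r_{\rm e}=\frac{e^2}{m_{\rm e}c^2}\simeq(l_{\rm Pl}^2l_{\rm dS})^{1/3}\,,
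\end{equation}
where $r_{\rm e}=2.818\times10^{-13}\,$cm, $l_{\rm Pl}=\sqrt{\hbar G/c^3}=1.616\times10^{-33}\,$cm and $l_{\rm dS}=\sqrt{3/\Lambda}=1.641\times10^{28}\,$cm.

Lake \cite{Lake} reviewed four arguments for Eq.~(\ref{re}). Nottale used the running of the vacuum energy \cite{Nottale}, Boehmer and Harko a minimum density \cite{BH}, and Beck a system of axioms \cite{Beck}. The fourth, due to Burikham, Cheamsawat, Harko and Lake \cite{BCHL,Lake2}, asserts that every stable, self-gravitating quantum object of mass $M$ and charge $Q$ obeys
\begin{equation}\label{old}
r_Q\equiv\frac{Q^2}{Mc^2}\lesssim(l_{\rm Pl}^2l_{\rm dS})^{1/3}\,,
\end{equation}
and that the electron saturates this bound. Its starting point is a conjectured dark energy uncertainty principle (DE-UP), similar in form to K\'arolyh\'azy's relation \cite{Karolyhazy}. The coefficient in Eq.~(\ref{old}) is not determined, and it is left open in \cite{Lake} whether the argument applies above the Planck mass.

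Later work has also relied on additional principles. The Festina Lente conjecture bounds the masses of charged particles by a scale proportional to $\Lambda^{1/4}$ \cite{FL}. Hertzberg and Loeb relate $\Lambda$ to $e$ and $m_{\rm e}$ through hypothesized rules for charged black holes \cite{HL}, and Chavanis arrives at Eq.~(\ref{re}) in the logotropic model \cite{Chavanis}. To our knowledge, Eq.~(\ref{old}) has not been derived from the field equations.

We replace the DE-UP by a familiar property of particles: they have a definite spin. A cosmological horizon has a temperature $T_c$ \cite{GH}, and a body in equilibrium with it has a definite spin only if its rotational level spacing, $\hbar^2/I$, is not small compared with $k_{\rm B}T_c$. The problem is then to bound the moment of inertia $I$ from below.

For black holes, the ingredients are known. The extremal value $I=\sqrt G\,Q^3/c^4$ follows from the Kerr--Newman solution, the energy $\hbar^2/I$ is the scale at which near-extremal thermodynamics breaks down \cite{Preskill,IT}, and such holes have been coupled to the de Sitter bath in \cite{BS}. For material bodies there are exact results for charged shells \cite{Briggs,PK}, bounds on $I$ for neutral stars \cite{SH}, and inequalities between size and either spin or charge \cite{Dain,ADO}. We have found no general lower bound on $I$ in terms of charge. Our main result is that the extremal black hole minimizes $I$, at fixed $Q$, among all spherical bodies in which gravity locally dominates electrostatic repulsion.

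Sec.~\ref{s2} proves this, together with a bound for arbitrary $Q/M$. That section is classical and involves no approximation beyond the first-order rotation that defines $I$. Sec.~\ref{s3} adds one standard semiclassical step, the quantization of a rigid rotor, and obtains the sharp form of Eq.~(\ref{old}). The scope of the results is discussed in Sec.~\ref{s4}.

\section{Beyond the uncertainty principle -- bounds on the moment of inertia}\label{s2}

In this section we use Gaussian units with $G=c=1$, and a prime denotes $d/dr$.

\subsection{Static charged bodies}\label{s21}

We write the metric as
\begin{equation}
ds^2=-\frac{u^2}{j^2}dt^2+\frac{dr^2}{u^2}+r^2(d\theta^2+\sin^2\theta\,d\phi^2)\,.
\end{equation}
The matter has energy density $\rho$, radial and tangential pressures $p$ and $p_T$, and proper charge density $\sigma$. These exclude the contributions of the electric field and of $\Lambda\ge0$. They are bounded, piecewise continuous, and zero for $r>R$. If $q(r)$ is the enclosed charge, the field equations are
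\begin{align}
(ru^2)'&=1-\frac{q^2}{r^2}-\Lambda r^2-8\pi r^2\rho\,,\label{Eu}\\
\frac{j'}{j}&=-\frac{4\pi r(\rho+p)}{u^2}\,,\qquad q'=\frac{4\pi r^2\sigma}{u}\,,\label{Ej}\\
p'&=-(\rho+p)\Big(\ln\frac uj\Big)'+\frac{2(p_T-p)}{r}+\frac{qq'}{4\pi r^4}\,.\label{TOV}
\end{align}
Outside the body, $q=Q>0$, $j=1$ and
\begin{equation}\label{ext}
u^2=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{r^2}{l_{\rm dS}^2}\,.
\end{equation}

The static region, in which $u>0$, is $r_i<r<r_c$. Its outer end $r_c>R$ is a non-degenerate cosmological horizon, or infinity if $\Lambda=0$. Its inner end is either a regular centre, where $r_i=q=0$ and $u=1$, or a black hole horizon with $q(r_i)\ge0$ and no matter in its immediate neighbourhood. In the second case $(ru^2)'\ge0$ at $r_i$, so Eq.~(\ref{Eu}) gives $q(r_i)\le r_i$. Bare black holes are included, with $R=r_i$.

We consider two conditions on the matter,
\begin{align}
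\sigma\ge0\,,\quad&\min\{\rho,\,\rho+p,\,\rho+p_T\}\ge0\,,\tag{W}\\
\sigma\ge0\,,\quad&\min\{\rho,\,\rho+p,\,\rho+p_T\}\ge\sigma\,.\tag{S}
\end{align}
The first is the weak energy condition, for charge of one sign. The second is stronger, and holds whenever the pressures are non-negative and $0\le\sigma\le\rho$. It is a local version of $Q\le M$, of the kind used by Gibbons and Hull \cite{GHull}. Under (W), $r(1-u^2)$ increases from the value $r_i$ and $j$ decreases to $1$, so that
\begin{equation}\label{uj}
u\le1\,,\qquad j\ge1\,.
\end{equation}

\subsection{Slow rotation and a variational principle}\label{s22}

Let the matter and its charge rotate rigidly with angular velocity $\Omega$. To first order, $d\phi$ is replaced by $d\phi-\omega(r)dt$ in the metric, and the vector potential acquires a component $A_\phi=a(r)\sin^2\theta$ \cite{Hartle,Briggs}. Define $\varpi=\Omega-\omega$ and
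\begin{gather}
K=\frac{r^4j\varpi'}{6}\,,\qquad b=\frac{u^2a'}{j}+q\varpi\,,\nonumber\\
w=\frac{8\pi}{3}\frac{r^4j(\rho+p_T)}{u^2}\,.
\end{gather}
The perturbation equations are
\begin{equation}\label{rot}
K'=w\varpi-\frac23qa'\,,\qquad b'=\frac{2a}{jr^2}\,.
\end{equation}
The first is the $t\phi$ Einstein equation, whose source is
\begin{equation*}
T^t{}_\phi=\Big[\frac{(\rho+p_T)r^2j^2\varpi}{u^2}-\frac{jqa'}{4\pi r^2}\Big]\sin^2\theta\,,
\end{equation*}
integrated over angles with $\sqrt{-g}=r^2\sin\theta/j$. The second is the $\phi$ component of Maxwell's equations, with $F^{\phi r}=(jq\omega-u^2a')/r^2$, $F^{\phi\theta}=-2a\cot\theta/r^4$ and current $\Omega jq'/4\pi r^2$.

The combination ${\cal J}=K+\frac23qa$ obeys
\begin{equation}\label{Jp}
{\cal J}'=w\varpi+\frac23aq'\,.
\end{equation}
It is constant outside the body, where it equals the total angular momentum $J$ of matter and field.

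We measure rotation relative to the cosmological horizon, so $\omega(r_c)=0$. The functions $a$ and $\omega$ are regular at horizons, and $a=O(1/r)$ at infinity if $\Lambda=0$. At a regular centre $\varpi$ is finite and $a=O(r^2)$. A central black hole co-rotates with the matter, so that $\varpi(r_i)=0$. The moment of inertia is $I=J/\Omega$.

Now take any continuous, piecewise smooth pair $(\tilde{\cal J},\tilde a)$, and set
\begin{equation}
\tilde K=\tilde{\cal J}-\frac23q\tilde a\,,\qquad\tilde L=\tilde{\cal J}'-\frac23\tilde aq'\,.
\end{equation}
We call the pair {\it admissible} if it is bounded, vanishes at a regular centre, and has $\tilde L=0$ wherever $w=0$. Its rotational energy is
\begin{equation}\label{E}
\tilde{\cal E}=\int_{r_i}^{r_c}\Big[\frac{3\tilde K^2}{jr^4}+\frac{1}{3j}\Big(u^2\tilde a'^2+\frac{2\tilde a^2}{r^2}\Big)+\frac{\tilde L^2}{2w}\Big]dr\,,
\end{equation}
where the last term is omitted if $w=0$. This is a charged version of the energy principle for rotating stars \cite{HS}. Under (W) it is a non-negative quadratic form.

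The true solution is admissible, with $L=w\varpi$. By Eq.~(\ref{rot}) and the relation $\tilde L=\tilde K'+\frac23q\tilde a'$, twice the bilinear form between it and any admissible pair of finite energy is
\begin{align}
&\int_{r_i}^{r_c}\Big[\varpi'\tilde K+\varpi\tilde L+\frac23\Big(\frac{u^2a'\tilde a'}{j}+b'\tilde a\Big)\Big]dr\nonumber\\
&\quad=\Big[\varpi\tilde{\cal J}+\frac23\frac{u^2a'\tilde a}{j}\Big]_{r_i}^{r_c}=\Omega\,\tilde{\cal J}(r_c)\,.
\end{align}
In particular, the true energy is ${\cal E}=\Omega J/2$, so $I>0$. The Cauchy--Schwarz inequality gives $\Omega^2\tilde{\cal J}(r_c)^2\le4{\cal E}\tilde{\cal E}$, that is,
\begin{equation}\label{var}
I\ge\frac{\tilde{\cal J}(r_c)^2}{2\tilde{\cal E}}\,.
\end{equation}

For a bare black hole, Eq.~(\ref{rot}) is solved by the linearized Kerr--Newman--de Sitter fields
\begin{equation*}
a=\frac{JQ}{Mr}\,,\qquad\varpi=\frac JM\Big(\frac1{r_i^2}-\frac{1-u^2}{r^2}\Big)\,.
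\end{equation*}
Hence
\begin{equation}\label{IBH}
I_{\rm BH}=\frac{M}{r_i^{-2}-r_c^{-2}}\,,
\end{equation}
which equals $Q^3$ for $\Lambda=0$ and $r_i=M=Q$.

\subsection{Comparison with extremal dust}\label{s23}

Assume (S), and let $y=q/r$ and $\mu=r(1-u)\ge0$. Equations (\ref{Eu}) and (\ref{Ej}) give
\begin{equation}
u(\mu-q)'=4\pi r^2(\rho-\sigma)+\frac{\Lambda r^2}{2}-\frac{\mu^2-q^2}{2r^2}\,.
\end{equation}
The right-hand side is positive wherever $\mu<q$. Since $\mu\ge q$ at $r_i$, the difference $\mu-q$ can never become negative. Thus
\begin{equation}\label{c1}
u\le1-y\,,
\end{equation}
and $0\le y<1$ throughout the static region.

Set $q=Q$ for all $r>R$, including $r>r_c$, and define
\begin{equation}
j_0=\exp\int_r^\infty\frac{q'\,dr}{r-q}\,,\qquad W=\frac{r-q}{j_0}\,.
\end{equation}
Differentiation gives $W'=1/j_0=W/(r-q)$, and $W=r-Q$ outside the body. By (S) and Eq.~(\ref{c1}),
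\begin{equation*}
-\frac{j'}{j}\ge\frac{4\pi r\sigma}{u^2}=\frac{q'}{ru}\ge\frac{q'}{r-q}=-\frac{j_0'}{j_0}\,.
\end{equation*}
Integrating inwards from $R$ shows that $j\ge j_0$. Condition (S) also gives $w\ge\frac23r^2jq'/u$. Therefore
\begin{equation}\label{c2}
\frac{dr}{j}\le dW\,,\qquad w\ge\frac{2r^3q'}{3W}\,.
\end{equation}

Equality in Eqs.~(\ref{c1}) and (\ref{c2}) describes Majumdar--Papapetrou dust \cite{MP} with the same charge profile, for which $W$ is the isotropic radius. All three inequalities bound the energy (\ref{E}) from {\it above}. The pressures, the excess mass and $\Lambda$ have now been eliminated, and only the function $q(r)$ remains.

\subsection{The sharp bound}\label{s24}

Let a dot denote $(r-q)\,d/dr$, so that
\begin{equation}\label{ydot}
\dot W=W\,,\qquad\dot y=-y(1-y)+(1-y)q'\,.
\end{equation}
We choose the trial pair
\begin{equation}
\tilde{\cal J}=q^2\,,\qquad\tilde a=r\beta\,,
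\end{equation}
where $\beta$ solves the linear equation
\begin{equation}\label{beta}
\dot\beta=(1+y)\beta-y^2(3-y)\,,
\end{equation}
with $\beta=y^2$ for $r\ge R$. In that region $q'=0$, and Eq.~(\ref{ydot}) shows that $y^2$ is indeed a solution.

Both $X=\beta$ and $X=1-\beta$ satisfy an equation $\dot X=(1+y)X-f$ with $f\ge0$. In the first case $f=y^2(3-y)$, and in the second $f=(1-y)(1+2y-y^2)>0$. Integrating inwards from $R$ gives
\begin{equation}\label{range}
0\le\beta<1\,.
\end{equation}
For this pair,
\begin{gather*}
\tilde K=\frac{r^2}{3}(3y^2-2y\beta)\,,\qquad\tilde L=\frac{2r}{3}(3y-\beta)q'\,,\\
(1-y)\tilde a'=2\beta-y^2(3-y)\,.
\end{gather*}
By Eq.~(\ref{c2}), $\tilde L$ vanishes wherever $w$ does, so the pair is admissible.

We insert Eqs.~(\ref{c1}) and (\ref{c2}) into Eq.~(\ref{E}), use $W\,dr/r=(1-y)\,dW$, and extend the integral to infinity. The result is
\begin{equation}\label{Eb}
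3\tilde{\cal E}\le\int_{r=r_i}^{r=\infty}\big[\varepsilon+(3y-\beta)^2(1-y)q'\big]\,dW\,,
\end{equation}
where, in terms of $\delta=\beta-y^2$,
\begin{align}
\varepsilon&=(3y^2-2y\beta)^2+(2\beta-3y^2+y^3)^2+2\beta^2\nonumber\\
&=y^4(12-14y+5y^2)-8y^3(1-y)\delta\nonumber\\
&\quad+(6+4y^2)\delta^2\,.\label{eps}
\end{align}

To estimate the integral for all charge profiles at once, we bound its integrand by a total derivative. Define
\begin{equation}
B(y,\beta)=B_0+B_1\delta+B_2\delta^2\,,
\end{equation}
with
\begin{align}
B_0&=\tfrac12(3y+3y^2+3y^3-5y^4+2y^5)\,,\nonumber\\
B_1&=-2y^2(1-y)\,,\\
B_2&=y+\frac12+\frac{3}{2(1+y)}\,.\nonumber
\end{align}
Here $WB_0/3$ is the trial energy inside radius $r$ for the extremal black hole. Equations (\ref{ydot}) and (\ref{beta}) give
\begin{equation}\label{dWB}
\frac{d(WB)}{dW}=B+{\cal D}B+(1-y)q'\,\partial_yB\,,
\end{equation}
where $\partial_y$ is taken at fixed $\beta$ and
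\begin{equation*}
{\cal D}=-y(1-y)\partial_y+\big[(1+y)\beta-y^2(3-y)\big]\partial_\beta\,.
\end{equation*}
We treat the terms with and without $q'$ separately.

$(i)$ {\it The terms without $q'$.} Since ${\cal D}\delta=(1+y)\delta$, the coefficient of $\delta^n$ in $B+{\cal D}B$ is
\begin{equation*}
[1+n(1+y)]B_n-y(1-y)\frac{dB_n}{dy}\,.
\end{equation*}
For $n=0$ this equals $y^4(12-14y+5y^2)$, and for $n=1$ it equals $-8y^3(1-y)$. Both agree with Eq.~(\ref{eps}). Evaluating the case $n=2$, we find
\begin{equation}\label{id1}
B+{\cal D}B-\varepsilon=y\Big[3-y-\frac{3y}{(1+y)^2}\Big]\delta^2\ge0\,,
\end{equation}
because $y\le1$ and $y/(1+y)^2\le1/4$.

$(ii)$ {\it The term with $q'$.} Using $\partial_y\delta=-2y$ and collecting powers of $\delta$,
\begin{align}
&\partial_yB-(3y-\beta)^2\nonumber\\
&\quad=\frac32\Big[(1-y)(1+3y)-\frac{4y\delta}{1+y}-\frac{\delta^2}{(1+y)^2}\Big]\nonumber\\
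&\quad=\frac{3(1-\beta)(1+4y+2y^2+\beta)}{2(1+y)^2}\,,\label{id2}
\end{align}
which is positive by Eq.~(\ref{range}). It also follows that $B(y,\beta)\ge B(0,\beta)=2\beta^2\ge0$.

Since $q'\ge0$, Eqs.~(\ref{dWB})--(\ref{id2}) show that the integrand in Eq.~(\ref{Eb}) is at most $d(WB)/dW$. At the inner end $WB\ge0$. At infinity $\delta=0$ and $WB\to3Q/2$. Hence $\tilde{\cal E}\le Q/2$, while $\tilde{\cal J}(r_c)=Q^2$, and Eq.~(\ref{var}) gives our main result:

{\it For every $\Lambda\ge0$, a body satisfying {\rm(S)}, with or without a central black hole, obeys}
\begin{equation}\label{main}
I\ge Q^3\,.
\end{equation}

By Eq.~(\ref{IBH}), equality holds for the extremal Reissner--Nordstr\"om black hole with $\Lambda=0$. There is no other case of equality. If $\Lambda>0$, the range $r>r_c$ adds a positive amount to Eq.~(\ref{Eb}). If $q'>0$ on some interval, Eq.~(\ref{id2}) makes the estimate strict. If $q\equiv Q$, then $\tilde a'\ne0$, and equality in Eq.~(\ref{Eb}) forces $j=1$ and $u=1-Q/r$.

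\subsection{Arbitrary charge-to-mass ratio}\label{s25}

We now assume only (W), and a regular centre. Choose $r_0$ such that $q(r_0)=2Q/3$. Integrating Eq.~(\ref{Eu}) and comparing with Eq.~(\ref{ext}) gives
\begin{equation}\label{mass}
M=\int_0^\infty\Big(4\pi r^2\rho+\frac{q^2}{2r^2}\Big)dr\ge\frac{2Q^2}{9r_0}\,.
\end{equation}
This time we place all of the trial angular momentum in the electromagnetic field, by taking
\begin{equation}
\tilde a=\min\Big\{\frac{r^2}{r_0^2},1\Big\}\,,\qquad\tilde{\cal J}=\frac23\int_0^r\tilde aq'\,dr\,.
\end{equation}
Then $\tilde L=0$ and $\tilde{\cal J}(r_c)\ge2Q/9$. Moreover $\tilde K=-\frac23\int_0^rq\tilde a'dr$, so that $|\tilde K|\le4Q\tilde a/9$. With Eq.~(\ref{uj}), the energy satisfies
\begin{equation}
\tilde{\cal E}\le\frac{64Q^2}{81r_0^3}+\frac{4}{3r_0}\,.
\end{equation}
Equation (\ref{var}) gives $1/I\le32/r_0^3+54/(Q^2r_0)$, and we eliminate $r_0$ using Eq.~(\ref{mass}):

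{\it For every $\Lambda\ge0$, a body with a regular centre satisfying {\rm(W)} obeys}
\begin{equation}\label{gen}
I\ge\frac{r_Q^3}{243\,(12+Q^2/M^2)}\,.
\end{equation}

The numerical constants here are not optimal, but the dependence on $Q/M$ is. To see this, consider an electromagnetic mass model, of the type studied in \cite{TRK}, with
\begin{equation}\label{model}
q=\frac{Qr^3}{R^3}\,,\quad\rho=-p=-p_T=\frac{3Q^2(R^2-r^2)}{8\pi R^6}\,,
\end{equation}
for $r\le R$. It satisfies (W), and solves Eqs.~(\ref{Eu})--(\ref{TOV}) with $j=1$, $M=4Q^2/5R$ and
\begin{equation*}
u^2=1-\frac{r^2}{l_{\rm dS}^2}-\frac{Q^2r^2}{R^4}+\frac{2Q^2r^4}{5R^6}\,.
\end{equation*}
This is positive on $[0,R]$ whenever $Q\ge2M$ and $R\le l_{\rm dS}/2$.

Since $w=0$, Eq.~(\ref{Jp}) gives $J=\frac23\int_0^Raq'dr$, while Eq.~(\ref{E}) gives $\Omega J=2{\cal E}\ge\frac43\int_0^R(a^2/r^2)\,dr$. Therefore
\begin{equation*}
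J^2\le\frac49\int_0^Rr^2q'^2dr\int_0^R\frac{a^2}{r^2}dr\le\frac37Q^2R\,\Omega J\,,
\end{equation*}
and
\begin{equation}\label{upper}
I\le\frac37Q^2R=\frac{12}{35}\,\frac{r_Q^3}{Q^2/M^2}\,.
\end{equation}
For $Q\ge2M$, Eqs.~(\ref{gen}) and (\ref{upper}) agree to within a constant factor.

\section{Implications for the Large Number Hypothesis}\label{s3}

\subsection{Spin at the de Sitter temperature}\label{s31}

We now take $\Lambda>0$ and restore $G$ and $c$. The cosmological horizon has temperature $k_{\rm B}T_c=\hbar c/2\pi l_c$, where $1/l_c=-\frac12(u^2)'(r_c)$ \cite{GH}. Expanding Eq.~(\ref{ext}),
\begin{equation}\label{lc}
\frac{l_c}{l_{\rm dS}}=1+\frac{2GM}{c^2l_{\rm dS}}+O\Big(\frac{G^2M^2+GQ^2}{c^4l_{\rm dS}^2}\Big)\,.
\end{equation}

Our one quantum mechanical assumption is that the orientation of the body may be quantized as a spherical top. The levels are then $E_s=\hbar^2s(s+1)/2I$, with $s=0,1,2,\dots$ and degeneracy $(2s+1)^2$. This is the usual collective coordinate treatment. For near-extremal black holes in flat and anti-de Sitter space, a rotor of this type emerges from the gravitational path integral \cite{IT}.

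In equilibrium with the horizon, the probability of spin zero is $P_0=1/Z(\Theta)$, where
\begin{gather}
Z(\Theta)=\sum_{s=0}^\infty(2s+1)^2e^{-s(s+1)/2\Theta}\,,\\
\Theta=\frac{Ik_{\rm B}T_c}{\hbar^2}=\frac{GI/c^2}{2\pi l_{\rm Pl}^2l_c}\,.
\end{gather}
The ratio $\Theta$ does not depend on the normalization of the time coordinate. The function $Z$ increases monotonically, tends to $1$ as $\Theta\to0$, and grows like $\Theta^{3/2}$ at large $\Theta$. For any body satisfying (S), Eq.~(\ref{main}) therefore gives
\begin{equation}\label{P0}
P_0\le\frac{1}{Z(x)}\,,\qquad x=\frac{(\sqrt G\,Q/c^2)^3}{2\pi l_{\rm Pl}^2l_c}\,.
\end{equation}

We call a body {\it particle-like} if $E_1\ge k_{\rm B}T_c$, that is, if $\Theta\le1$. The precise threshold is a convention, on which Eq.~(\ref{P0}) does not depend. If in addition $Q^2\le GM^2$, then $r_Q\le\sqrt G\,Q/c^2$, and we obtain the sharp form of Eq.~(\ref{old}):

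{\it A particle-like body that satisfies {\rm(S)} and $Q^2\le GM^2$ obeys}
\begin{equation}\label{new}
\frac{Q^2}{Mc^2}\le\frac{\sqrt G\,Q}{c^2}\le(2\pi l_{\rm Pl}^2l_c)^{1/3}\,.
\end{equation}

For bodies with $GM/c^2\ll l_{\rm dS}$, the right-hand side reduces to
\begin{equation}
r_*=(2\pi l_{\rm Pl}^2l_{\rm dS})^{1/3}=6.46\times10^{-13}\,{\rm cm}\,.
\end{equation}
In terms of $\alpha_Q=Q^2/\hbar c$, the inequality $r_Q\le r_*$ is
\begin{equation}\label{Zelnew}
\Lambda\le12\pi^2\,\frac{G^2m^6}{\hbar^4}\,,\qquad m=\frac{M}{\alpha_Q}\,.
\end{equation}
This is Zel'dovich's formula as an inequality with a definite coefficient. The mass that enters it is the same combination, mass divided by electromagnetic coupling, that is advocated in \cite{Lake}.

\subsection{Lukewarm black holes and holography}\label{s32}

The constant $2\pi$ cannot be lowered. Consider the lukewarm black holes, $Q^2=GM^2$, whose temperature equals that of the cosmological horizon \cite{Romans}. For these, $u^2=(1-r_Q/r)^2-r^2/l_{\rm dS}^2$, and the two horizons are the roots of $r^2=l_{\rm dS}(r-r_Q)$. Writing $\Delta=\sqrt{1-4r_Q/l_{\rm dS}}$, we have
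\begin{equation*}
r_i+r_c=l_{\rm dS}\,,\quad r_ir_c=r_Ql_{\rm dS}\,,\quad r_c-r_i=l_{\rm dS}\Delta\,.
\end{equation*}
Equation (\ref{IBH}) then gives $GI/c^2=r_Q^3/\Delta$, and differentiation of $u^2$ gives $l_c=l_{\rm dS}/\Delta$. The factors of $\Delta$ cancel in $\Theta$, leaving
\begin{equation}\label{luke}
\Theta=\frac{r_Q^3}{2\pi l_{\rm Pl}^2l_{\rm dS}}\,,
\end{equation}
with no correction at any order in $r_Q/l_{\rm dS}$.

Hence, a lukewarm black hole is particle-like precisely when $r_Q\le r_*$. The marginal one has
\begin{equation}
M_*=8.7\times10^{15}\,{\rm g}\,,\qquad Q_*=4.7\times10^{21}\,e\,,
\end{equation}
and saturates Eq.~(\ref{new}) to better than one part in $10^{40}$. A mass of the same order appears in connection with black hole evaporation in \cite{BDW}. The bound (\ref{old}) thus holds far above the Planck mass, in the regime left open in \cite{Lake}.

The holographic relation of \cite{BCHL,Lake} also acquires a coefficient. In terms of the horizon entropy $S_{\rm dS}=\pi l_{\rm dS}^2/l_{\rm Pl}^2$, we have $(l_{\rm dS}/r_*)^3=S_{\rm dS}/2\pi^2$. The cell size in that relation is the radius of the largest particle-like lukewarm black hole.

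\subsection{Highly charged bodies and the electron}\label{s33}

For a particle-like body with a regular centre, subject only to (W), Eq.~(\ref{gen}) gives
\begin{equation}\label{allQ}
r_Q^3\le486\pi\Big(12+\frac{Q^2}{GM^2}\Big)l_{\rm Pl}^2l_c\,.
\end{equation}
Thus Eq.~(\ref{old}) holds, with a larger constant, for all such bodies with $Q^2\lesssim GM^2$, even if they contain tensions or highly charged regions. Conversely, by Eq.~(\ref{upper}), the models (\ref{model}) with $Q^2\ge4GM^2$ and $R\le l_{\rm dS}/2$ are particle-like whenever
\begin{equation}\label{conv}
r_Q^3\le\frac{35\pi}{6}\,\frac{Q^2}{GM^2}\,l_{\rm Pl}^2l_c\,.
\end{equation}
The factor $Q^2/GM^2$ therefore cannot be dropped. For example, the model with $R=1\,$cm and $Q^2=10^4\hbar c$ has $\Theta<10^{-25}$, yet it violates Eq.~(\ref{old}) by twelve orders of magnitude.

The electron has $e^2/Gm_{\rm e}^2=4.2\times10^{42}$. At this charge-to-mass ratio, the thresholds for $r_Q$ in Eqs.~(\ref{conv}) and (\ref{allQ}) are about $1.5\,$m and $6.5\,$m. Both exceed $r_{\rm e}$ by more than fourteen orders of magnitude. The requirement of a definite spin does not single out the electron, and it gives no reason for $e^2/m_{\rm e}$ to vary with the horizon size, as the DE-UP suggests \cite{Lake}.

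\section{Discussion}\label{s4}

We have proved two inequalities for charged spherical bodies in general relativity, valid for every $\Lambda\ge0$. The first, Eq.~(\ref{main}), states that no body satisfying (S) is easier to spin up than the extremal black hole of the same charge. The second, Eq.~(\ref{gen}), requires only a regular centre, the weak energy condition and charge of one sign, and has the optimal dependence on $Q/M$.

Combined with the temperature of the cosmological horizon, these results strengthen the large number bound (\ref{old}) in three ways. It no longer depends on a modified uncertainty principle. Its coefficient is fixed, and optimal, for the bodies covered by Eq.~(\ref{new}). Its domain is identified as $Q^2\lesssim GM^2$, and its form outside that domain is known up to a constant.

The limits of the argument should also be stated. We have {\it not} derived the equality (\ref{re}) for the electron. The object that saturates our bound is a black hole, and the closeness of $r_{\rm e}$ to $r_*$ remains unexplained. Our criterion is a definite spin, which differs from the notion of stability used in \cite{BCHL}. It implies neither dynamical stability nor a gap to other excitations, and near-extremal black holes have no such gap \cite{IT}.

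In addition, the rotor quantization of Sec.~\ref{s31} is semiclassical, and does not apply to a body that lacks a rotational band, such as a superfluid. It also presumes equilibrium with the horizon at fixed charge. An electrically charged hole of mass $M_*$ would discharge rapidly by pair creation \cite{Gibbons}, so the saturating objects require a gauge field with no light charged particles. The inequalities of Sec.~\ref{s2} are independent of these qualifications.

Two classical questions remain open: the best constants in Eq.~(\ref{gen}), and whether Eq.~(\ref{main}) survives without spherical symmetry when $I$ is replaced by the mean of the principal moments.

\begin{thebibliography}{99}

\bibitem{Dirac} P.~A.~M.~Dirac, Nature {\bf 139}, 323 (1937).

\bibitem{Zeldovich} Ya.~B.~Zel'dovich, Sov.\ Phys.\ Usp.\ {\bf 11}, 381 (1968).

\bibitem{Lake} M.~J.~Lake, {\it Is there a connection between ``dark'' and ``light'' physics?}, arXiv:1707.07563.

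\bibitem{Nottale} L.~Nottale, {\it Mach's Principle, Dirac's Large Number Hypothesis and the Cosmological Constant Problem}, preprint (1993).

\bibitem{BH} C.~G.~Boehmer and T.~Harko, Found.\ Phys.\ {\bf 38}, 216 (2008).

\bibitem{Beck} C.~Beck, Physica A {\bf 388}, 3384 (2009).

\bibitem{BCHL} P.~Burikham, K.~Cheamsawat, T.~Harko and M.~J.~Lake, Eur.\ Phys.\ J.\ C {\bf 76}, 106 (2016), arXiv:1512.07413.

\bibitem{Lake2} M.~J.~Lake, {\it Minimum length uncertainty relations in the presence of dark energy}, arXiv:1712.00271.

\bibitem{Karolyhazy} F.~K\'arolyh\'azy, Nuovo Cim.\ A {\bf 42}, 390 (1966).

\bibitem{FL} M.~Montero, T.~Van Riet and G.~Venken, {\it Festina Lente: EFT constraints from charged black hole evaporation in de Sitter}, arXiv:1910.01648.

\bibitem{HL} M.~P.~Hertzberg and A.~Loeb, {\it Possible relation between the cosmological constant and Standard Model parameters}, arXiv:2302.09090.

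\bibitem{Chavanis} P.-H.~Chavanis, Phys.\ Dark Univ.\ {\bf 44}, 101420 (2024); arXiv:2603.21302.

\bibitem{GH} G.~W.~Gibbons and S.~W.~Hawking, Phys.\ Rev.\ D {\bf 15}, 2738 (1977).

\bibitem{Preskill} J.~Preskill, P.~Schwarz, A.~Shapere, S.~Trivedi and F.~Wilczek, Mod.\ Phys.\ Lett.\ A {\bf 6}, 2353 (1991).

\bibitem{IT} L.~V.~Iliesiu and G.~J.~Turiaci, {\it The statistical mechanics of near-extremal black holes}, arXiv:2003.02860.

\bibitem{BS} A.~Bhattacharjee and M.~Saha, {\it Quantum evolution of de Sitter black holes near extremality}, arXiv:2510.18035.

\bibitem{Briggs} C.~Briggs, J.~M.~Cohen, G.~L.~DeWoolfson and L.~S.~Kegeles, Phys.\ Rev.\ D {\bf 23}, 1235 (1981).

\bibitem{PK} H.~Pfister and M.~King, Phys.\ Rev.\ D {\bf 65}, 084033 (2002).

\bibitem{SH} A.~G.~Sabbadini and J.~B.~Hartle, Ann.\ Phys.\ {\bf 104}, 95 (1977).

\bibitem{Dain} S.~Dain, {\it Inequality between size and angular momentum for bodies}, arXiv:1305.6645.

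\bibitem{ADO} P.~Anglada, S.~Dain and O.~E.~Ortiz, {\it The inequality between size and charge in spherical symmetry}, arXiv:1511.04489.

\bibitem{GHull} G.~W.~Gibbons and C.~M.~Hull, Phys.\ Lett.\ B {\bf 109}, 190 (1982).

\bibitem{Hartle} J.~B.~Hartle, Astrophys.\ J.\ {\bf 150}, 1005 (1967).

\bibitem{HS} J.~B.~Hartle and D.~H.~Sharp, Astrophys.\ J.\ {\bf 147}, 317 (1967).

\bibitem{MP} S.~D.~Majumdar, Phys.\ Rev.\ {\bf 72}, 390 (1947); A.~Papapetrou, Proc.\ R.\ Irish Acad.\ A {\bf 51}, 191 (1947).

\bibitem{TRK} R.~N.~Tiwari, J.~R.~Rao and R.~R.~Kanakamedala, Phys.\ Rev.\ D {\bf 30}, 489 (1984).

\bibitem{Romans} F.~Mellor and I.~Moss, Phys.\ Lett.\ B {\bf 222}, 361 (1989); L.~J.~Romans, Nucl.\ Phys.\ B {\bf 383}, 395 (1992).

\bibitem{BDW} P.~Burikham, R.~Dhanawittayapol and T.~Wuthicharn, Int.\ J.\ Mod.\ Phys.\ A {\bf 31}, 1650089 (2016).

\bibitem{Gibbons} G.~W.~Gibbons, Commun.\ Math.\ Phys.\ {\bf 44}, 245 (1975).

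\end{thebibliography}
\end{document}
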